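\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title{Entire functions: the ratio of the maximum term\\ to the maximum modulus beyond one half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ratio between the maximum term $\mu(r)$ and the maximum modulus $M(r)$ of a transcendental entire function. Clunie and Hayman proved in 1964 that this ratio can converge to any number in $[0,\frac12]$, and Hayman's problem list asks whether a larger limit is possible. We show that it is.

More precisely, every positive number up to $0.5681\ldots$ is the limit of $\mu(r)/M(r)$ for a function of any prescribed order. In the opposite direction, we prove that $\liminf\mu(r)/M(r)\le\frac35$ always holds. This lowers the bound $2/\pi$ in a problem of Erd\H{o}s, for which the known examples give about $0.585$.
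\end{abstract}

\section{Introduction: large maximum terms}

Let $f(z)=\sum_{n\ge0}a_nz^n$ be a transcendental entire function, and put
\[
\mu(r)=\mu(r,f)=\max_n|a_n|r^n,\qquad M(r)=M(r,f)=\max_{|z|=r}|f(z)|.
\]
Cauchy's inequality gives $\mu(r)\le M(r)$. For familiar functions such as $e^z$, many terms contribute to $M(r)$ and $\mu(r)/M(r)\to0$. Erd\H{o}s conjectured that the limit of this ratio is $0$ whenever it exists; see \cite{GS} for early work on the conjecture.

\medskip Clunie and Hayman \cite{CH} disproved the conjecture by showing that every $C\in[0,\frac12]$ occurs as a limit. The value $\frac12$ is a natural barrier. There are arbitrarily large radii at which two terms are maximal, and the sum of these two terms has maximum modulus $2\mu(r)$. In particular, no function with nonnegative coefficients can pass the barrier. Whether a limit $C>\frac12$ is possible is the question posed in \cite[Problem 2.14(a)]{HL}.

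\medskip For the lower limit, cancellation is known to help. Erd\H{o}s \cite{Er} asked for the value of
\[
B=\sup_f\,\liminf_{r\to\infty}\frac{\mu(r,f)}{M(r,f)},
\]
see also \cite[Problem 2.14(c)]{HL} and \cite{Bl}. K\"ov\'ari observed that $B>\frac12$, and it is proved in \cite{CH} that $\frac47<B<\frac2\pi=0.6366\ldots$. Recently He and Tang \cite{HT} obtained $B>0.58507$ by inserting a complex phase in the theta series used in \cite{CH}. To our knowledge, the upper bound has not been improved since 1964.

\medskip In this paper we show that limits larger than $\frac12$ do occur, and we reduce the upper bound for $B$ to $\frac35$.

\section{Description of the problem}

The central index of $f$ is the largest $n$ with $|a_n|r^n=\mu(r)$. Let $n_0<n_1<\cdots$ be its successive values, and let $r_k$ be the radius at which it jumps from $n_k$ to $n_{k+1}$. Then $r_k$ increases strictly to $\infty$. We call $m_k=n_{k+1}-n_k$ the $k$th \emph{gap}.

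\medskip Choose $z_k$ with $z_k^{m_k}=a_{n_k}/a_{n_{k+1}}$, so that $|z_k|=r_k$, and define
\[
F_k(\eta)=\frac{f(z_k\eta)}{a_{n_k}(z_k\eta)^{n_k}}=\sum_{p\in\mathbb Z}c_{k,p}\eta^p,\qquad|\eta|=1.
\]
Then $c_{k,0}=c_{k,m_k}=1$, $|c_{k,p}|\le1$ and $\max|F_k|=M(r_k)/\mu(r_k)$. With $\lambda_k=z_k/z_{k+1}$, consecutive circles are linked by
\begin{equation}\label{link}
c_{k,m_k+p}=\lambda_k^p\,c_{k+1,p},\qquad p\in\mathbb Z.
\end{equation}
These relations keep their form if we reverse the order of the circles and replace $c_{k,p}$ by $c_{k,m_k-p}$. We refer to this as \emph{reflection}.

\medskip The number $2/\pi$ comes from the classical inequality $|c_{k,0}|+|c_{k,m_k}|\le\frac4\pi\max|F_k|$, which involves a single circle. In the examples of \cite{CH,HT} all gaps equal $1$, the $F_k$ tend to a theta function, and the terms next to the two maximal ones flatten its peak.

\medskip Our two results use this picture as follows.
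\begin{enumerate}
\item In Theorem \ref{thm:limit} we obtain the same flattening from blocks of three terms, with gaps tending to infinity. We then raise $|f|$ to a fixed multiple of $\mu(r)$ on short arcs, which hardly affects the coefficients.
\item In Theorem \ref{thm:upper} we use \eqref{link} to show that terms which flatten one circle have a cost on its neighbours, and we add up these costs along runs of equal gaps.
\end{enumerate}

\section{Main results}

Our first result answers the question in \cite[Problem 2.14(a)]{HL} on the existence of limits above $\frac12$. Let
\[
C_0=\Big(\frac{128}{207+33\sqrt{33}}\Big)^{1/2}=0.5681\ldots.
\]

\begin{theorem}\label{thm:limit}\emph{(``limit case'')}
Let $0<C\le C_0$ and $0\le\rho\le\infty$. There is a transcendental entire function $f$ of order $\rho$ such that
\[
\lim_{r\to\infty}\frac{\mu(r,f)}{M(r,f)}=C.
\]
\end{theorem}

\begin{remark}
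No exceptional set of radii is removed. The range $C\le\frac12$ is due to Clunie and Hayman \cite{CH}; the proof below covers it as well.
\end{remark}

Our second result holds without any assumption on the growth or on the gaps.

\begin{theorem}\label{thm:upper}\emph{(``lower limit case'')}
For every transcendental entire function there are arbitrarily large $r$ with $M(r)>\frac53\mu(r)$. In particular, $B\le\frac35$.
\end{theorem}

\begin{remark}
Together with \cite{HT}, this gives $0.58507<B\le0.6$, which removes more than $70\%$ of the interval previously open for $B$. We do not determine $B$ exactly. Likewise, the set of possible limits contains $[0,C_0]$ and is contained in $[0,\frac35]$, but we do not decide which numbers in $(C_0,\frac35]$ belong to it.
\end{remark}

\textbf{Outline of the paper.} Theorem \ref{thm:limit} is proved in Section \ref{sec:limit}. Section \ref{sec:est} contains estimates for the coefficients $c_{k,p}$, from which Theorem \ref{thm:upper} is deduced in Section \ref{sec:upper}. The elementary numerical inequalities that we need are verified by hand in Appendix \ref{app}.

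\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

Let $\alpha=(\sqrt{33}-1)/16$ and $P(w)=1+w-\alpha w^2$.

\begin{lemma}\label{lem:P}
For all $w\in\mathbb C$ we have $|P(w)|\le C_0^{-1}\max\{1,|w|,\alpha|w|^2\}$.
\end{lemma}
\begin{proof}
For $|w|=1$ and $x=\re w$,
\[
|P(w)|^2=1+(1+\alpha)^2+2(1-\alpha)x-4\alpha x^2\le(1+\alpha)^2\Big(1+\frac1{4\alpha}\Big)=C_0^{-2}.
\]
The identity $P(w)=-\alpha w^2P(-1/(\alpha w))$ gives the claim on $|w|=1/\alpha$. Now apply the maximum principle to $P$ in $|w|\le1$, to $P/w$ in $1\le|w|\le1/\alpha$, and to $P/w^2$ in $|w|\ge1/\alpha$.
\end{proof}

Put $A=1/C$. Let $N_l\ge l$ be a nondecreasing sequence of integers, and let $l_0$ be a large constant. For $l\ge l_0$ define monomials $T_k$ by
\[
T_{2l_0}=z^{2l_0},\qquad T_{2l+1}=T_{2l}w_l,\qquad T_{2l+2}=-\alpha T_{2l}w_l^2,\qquad w_l=(ze^{-2\sqrt l})^{N_l}.
\]
Write $\mu_0(r)=\max_k|T_k(r)|$ and $J_l=\{r:\sqrt{4l-2}\le\log r\le\sqrt{4l+2}\}$.

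The equalities $|T_{2l}|=|T_{2l+1}|$ and $|T_{2l+1}|=|T_{2l+2}|$ hold at $\log r=2\sqrt l$ and at $\log r=2\sqrt l+N_l^{-1}\log\frac1\alpha$, respectively. Both radii lie in $J_l$ when $l_0$ is large. Hence, on $J_l$, the maximum $\mu_0$ is attained by one of $T_{2l},T_{2l+1},T_{2l+2}$. By Lemma \ref{lem:P}, the sum $P_l=T_{2l}P(w_l)$ of these three terms satisfies
\begin{equation}\label{block}
|P_l(z)|\le A\mu_0(|z|).
\end{equation}

We next introduce peaks by means of de la Vall\'ee Poussin kernels. Let
\[
\chi_j(z)=\Big(\frac12+\frac z{4\zeta_j}+\frac{\zeta_j}{4z}\Big)^{d_j},\qquad\zeta_j=e^{\sqrt{2j}+i\phi_j},\quad\phi_j=\frac{2\pi j}7,\quad d_j=\lfloor j^{1/4}\rfloor,
\]
and let $\kappa_j(\phi)=\cos^{2d_j}\frac{\phi-\phi_j}2$. As a Laurent polynomial in $z/\zeta_j$, the function $\chi_j$ has nonnegative coefficients with sum $1$. Therefore
\begin{equation}\label{chi}
|\chi_j(re^{i\phi})-\kappa_j(\phi)|\le e^{d_j|\log r-\sqrt{2j}|}-1.
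\end{equation}
Let $I_j=[j-2,j+2]$ for odd $j$ and $I_j=[j-3,j+3]$ for even $j$. We define
\begin{equation}\label{deff}
f=\sum_{k\ge2l_0}T_kU_k,\qquad U_k=1+A\chi_k-\sum_{j:\,k\in I_j}\chi_j.
\end{equation}
Each $T_kU_k$ is a polynomial, because $\deg T_k\ge k$.

\begin{lemma}\label{lem:local}
The series \eqref{deff} defines an entire function. As $l\to\infty$, uniformly for $z=re^{i\phi}$ with $r\in J_l$,
\begin{equation}\label{local}
f(z)=P_l(z)+\sum_{j=2l-2}^{2l+4}\kappa_j(\phi)\big(E_j(z)-P_l(z)\big)+o(\mu_0(r)),
\end{equation}
where
\[
E_j=\begin{cases}T_{2l+2},&j=2l-2,\ 2l-1,\\ AT_j,&j=2l,\ 2l+1,\ 2l+2,\\ T_{2l},&j=2l+3,\ 2l+4.\end{cases}
\]
\end{lemma}
\begin{proof}
Every index $k\notin\{2l,2l+1,2l+2\}$ is either $2p+1$ or $2p+2$ with $p>l$, or else $2p$ or $2p+1$ with $p<l$. For $r\in J_l$ put $L_p=|\log r-2\sqrt p|$, so that $L_p\ge1/(3\sqrt p)$. Comparing $T_k$ with $T_{2p}$ in the first case, and with $T_{2p+2}$ in the second, we get
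\[
|T_k|\le\alpha^{-1}\mu_0(r)e^{-pL_p}.
\]
The indices $j$ occurring in $U_k$ satisfy $|\sqrt{2j}-2\sqrt p|=O(p^{-1/2})=O(L_p)$. So \eqref{chi} gives
\[
|U_k|\le(A+8)e^{O(p^{1/4}L_p)}\le(A+8)e^{pL_p/2}
\]
if $l_0$ is large. These indices $k$ thus contribute $O\big(\mu_0(r)\sum_{p\ne l}e^{-pL_p/2}\big)$.

The $p$th term of the last sum is at most $e^{-\sqrt p/6}$, and it tends to $0$ as $r\to\infty$ for fixed $p$. Hence \eqref{deff} converges uniformly on large circles, and therefore locally uniformly in $\mathbb C$. Moreover, the contribution above is $o(\mu_0(r))$.

The interval $I_j$ meets $\{2l,2l+1,2l+2\}$ exactly when $2l-2\le j\le2l+4$. By inspection, the three remaining terms of \eqref{deff} add up to $P_l+\sum_j\chi_j(E_j-P_l)$. For these seven values of $j$, \eqref{chi} gives $\chi_j=\kappa_j+O(l^{-1/4})$.
\end{proof}

We now read off $M$ and $\mu$ from \eqref{local}. Every $\phi$ is at distance at least $\pi/7$, modulo $2\pi$, from six of the seven angles $\phi_j$. Since $d_j\to\infty$, it follows that $\sum_j\kappa_j\le1+o(1)$. Thus, up to $o(\mu_0)$, $f(z)$ is a convex combination of $P_l(z)$ and the $E_j(z)$. By \eqref{block},
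\[
M(r,f)\le(A+o(1))\mu_0(r).
\]
Choose $j\in\{2l,2l+1,2l+2\}$ with $|T_j(r)|=\mu_0(r)$. At $\phi=\phi_j$, \eqref{local} reads $f=AT_j+o(\mu_0)$. Hence $M(r,f)\sim A\mu_0(r)$.

Next, $\int_0^{2\pi}\kappa_j\,d\phi\to0$, so the mean of $|f-P_l|$ over $|z|=r$ is $o(\mu_0(r))$. By Cauchy's formula, each term of the Taylor series of $f$ differs on this circle from the corresponding term of $P_l$ by $o(\mu_0(r))$, uniformly in the index. Hence $\mu(r,f)\sim\mu_0(r)$, and $\mu(r,f)/M(r,f)\to C$. As $\mu_0$ grows faster than every power of $r$, the function $f$ is transcendental.

Finally, for large $l$ the slope $d\log\mu_0/d\log r$ on $J_l$ lies between $N_{l-1}$ and $2l_0+2lN_l$, while $\log r=2\sqrt l+o(1)$. So $f$ has order $\rho$ if we take $N_l=l\lceil e^{2\rho\sqrt l}\rceil$ for $\rho<\infty$ and $N_l=2^l$ for $\rho=\infty$. This proves Theorem \ref{thm:limit}.

\section{Estimates for the coefficients $c_{k,p}$}\label{sec:est}

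In this section and the next we assume, for a contradiction, that
\begin{equation}\label{ass}
|F_k(\eta)|\le\tfrac53\qquad\text{for }|\eta|=1\text{ and all large }k.
\end{equation}
All indices $k$ are taken large. Integrals are taken with respect to normalized measure on the circle.

The \emph{right side} and the \emph{left side} of $k$ are the sequences $x_k^\pm=(x_{k,j}^\pm)_{j\ge1}$ given by
\[
x_{k,j}^+=c_{k,(j+1)m_k},\qquad x_{k,j}^-=c_{k,-jm_k}.
\]
Put $t_k^+=|\lambda_k|^{m_k}$ and $t_k^-=|\lambda_{k-1}|^{m_k}$. By \eqref{link}, $|x_{k,j}^\pm|\le(t_k^\pm)^j$. Reflection interchanges right and left sides. For $q\in\mathbb C$ and a sequence $x$ we write
\[
R_qx=(q,\ q^2x_1,\ q^3x_2,\ \ldots).
\]
If $m_{k+1}=m_k$, then \eqref{link} gives
\begin{equation}\label{shift}
x_k^+=R_qx_{k+1}^+,\qquad x_{k+1}^-=R_qx_k^-,\qquad q=\lambda_k^{m_k}=x_{k,1}^+=x_{k+1,1}^-.
\end{equation}
This plays the role of the scaling identity for the theta series in \cite{CH,HT}, with $q$ now depending on $k$.

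Averaging $F_k$ over rotations by the $m_k$th roots of unity, we see that
\begin{equation}\label{g}
g_k(\theta)=2\cos\theta+\sum_{j\ge1}\big(x_{k,j}^+e^{i(2j+1)\theta}+x_{k,j}^-e^{-i(2j+1)\theta}\big)\quad\text{satisfies}\quad|g_k|\le\tfrac53.
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $b=\frac12(x_{k,1}^++x_{k,1}^-)$. Then
\begin{equation}\label{pars}
\sum_{p\ne0,m_k}|c_{k,p}|^2\le\tfrac79,\qquad(\im b)^2\le0.18.
\end{equation}
\end{lemma}
\begin{proof}
The first bound is Parseval's identity. For the second, put
\[
\psi=1+\tfrac{45}{32}(\bar b+\tfrac13)(\cos2\theta-\tfrac13),\qquad\omega=\tfrac{45}{64}|b+\tfrac13|^2.
\]
Then $\int g_k\psi\cos\theta=1+\omega$. With respect to the probability density $\frac\pi2|\cos\theta|$, the function $\cos2\theta$ has mean $\frac13$ and variance $\frac{16}{45}$, so $|\psi|^2$ has mean $1+\omega$. The Cauchy--Schwarz inequality gives $(1+\omega)^2\le\frac{25}9\cdot\frac4{\pi^2}(1+\omega)$. Hence $|b+\frac13|^2<0.179$.
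\end{proof}

Let $\epsilon=10^{-5}$, and write $D_{k,p}=c_{k,p-m_k}+2c_{k,p}+c_{k,p+m_k}$.

\begin{definition}
The side $x_k^\pm$ is \emph{terminal} if one of the following holds:
\begin{itemize}
\item[(i)] $t_k^\pm\le10^{-3}$;
\item[(ii)] $t_k^\pm>10^{-3}$, $m_{k\pm1}\ne m_k$ and $m_{k\pm1}\le(1+\epsilon)m_k$.
\end{itemize}
For a right side of type (ii) we put
\[
h_k^+=|D_{k,m_k+m_{k+1}}|^2+|D_{k,2m_k+m_{k+1}}|^2,
\]
and for a left side of type (ii) we put
\[
h_k^-=|D_{k,-m_{k-1}}|^2+|D_{k,-m_k-m_{k-1}}|^2.
\]
For all other sides, $h_k^\pm=0$.
\end{definition}

For a summable sequence $x$ define
\begin{align*}
Q(x)&=|x_1|^2+|2x_1+x_2|^2+|x_1+2x_2+x_3|^2,\\
\Lambda(x)&=0.595+4\re(x_1-x_2)+Q(x)-6\sum_{j\ge3}|x_j|.
\end{align*}
The next lemma is the inequality that we shall sum over $k$.

\begin{lemma}\label{lem:main}
We have $\Lambda(x_k^+)+\Lambda(x_k^-)+h_k^++h_k^-\le-0.001$.
\end{lemma}
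\begin{proof}
By Parseval's identity,
\[
\sum_p|D_{k,p}|^2=\int|F_k|^2|1+\eta^{m_k}|^4\le6\cdot\tfrac{25}9.
\]
With $x=x_k^+$, the indices $p=m_k,2m_k,3m_k$ contribute
\[
|3+x_1|^2+|1+2x_1+x_2|^2+|x_1+2x_2+x_3|^2=10+10\re x_1+2\re x_2+Q(x).
\]
The indices $p=0,-m_k,-2m_k$ contribute the same expression with $x=x_k^-$. The indices used in $h_k^\pm$ are distinct and are not multiples of $m_k$. Hence
\[
\sum_{x=x_k^\pm}\big(10+10\re x_1+2\re x_2+Q(x)\big)+h_k^++h_k^-\le\tfrac{50}3.
\]
Averaging \eqref{g} over $\theta=\pm\pi/4$ gives
\[
\sum_{x=x_k^\pm}\Big(1-\re x_1-\re x_2-\sum_{j\ge3}|x_j|\Big)\le\tfrac53\sqrt2.
\]
Add six times this inequality to the previous one, and use $32-\frac{50}3-10\sqrt2>1.191$.
\end{proof}

To treat terminal sides we need a weighted form of Bessel's inequality.

\begin{lemma}\label{lem:bessel}
Let $F=\sum c_p\eta^p$ satisfy $|F|\le\frac53$ and $c_0=c_d=1$, where $d\ge1$. Let $E\subset\mathbb Z\setminus\{0\}$, and suppose that no two elements of $E\cup\{0\}$ differ by $d$ or $2d$. Then
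\[
\sum_{p\in E}\Big(|c_p|^2+\tfrac{25}{24}\big|c_{p+d}+\tfrac15c_p\big|^2\Big)\le0.531.
\]
\end{lemma}
\begin{proof}
We may take $E$ finite. Let $\Sigma$ be the same sum taken over $E\cup\{0\}$; the term $p=0$ equals $\frac52$. Put $W=1-\frac25\re\eta^d$ and
\[
\psi=\tfrac{25}{24}\sum_{p\in E\cup\{0\}}\Big(\big(c_p+\tfrac15c_{p+d}\big)\eta^p+\big(c_{p+d}+\tfrac15c_p\big)\eta^{p+d}\Big).
\]
The pairs $\{p,p+d\}$ are disjoint, and exponents from different pairs never differ by $d$. Hence $\int F\bar\psi=\int|\psi|^2W=\Sigma$. Since $\int W^{-1}=5/\sqrt{21}$,
\[
\Sigma^2\le\tfrac{25}9\Big(\int|\psi|\Big)^2\le\frac{125}{9\sqrt{21}}\,\Sigma.
\]
It remains to note that $125/(9\sqrt{21})<3.031$.
\end{proof}

\begin{lemma}\label{lem:term}
Let $x=x_k^\pm$ be terminal and let $h=h_k^\pm$. Then
\begin{equation}\label{ell}
\ell(x):=2.5|x_1|+5.1|x_2|+6.6\sum_{j\ge3}|x_j|\le h+0.46.
\end{equation}
Moreover, $|x_1|\le\frac7{18}$, and $\Theta:=\sum_{j\ge2}r^{j-2}|x_j|\le0.23$ whenever $0\le r\le\sqrt7/3$.
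\end{lemma}
\begin{proof}
For type (i), everything follows from $|x_j|\le10^{-3j}$. By reflection, it remains to consider a right side of type (ii).

Write $m=m_k$, $m'=m_{k+1}$ and $\lambda_k^m=t\omega$ with $|\omega|=1$, and put $s=t^2$. Define
\[
v_j=\omega^jc_{k+1,jm},\qquad\gamma_j=\omega^jc_{k+1,m'+jm}.
\]
Then $v_0=\gamma_0=1$. By \eqref{link}, $v_{-1}=t$, $x_j=t^jv_j$ and $c_{k,m+m'+jm}=\lambda_k^{m'}t^j\gamma_j$. Consequently $h=t^{2m'/m-2}H$, where
\[
H=|t+2t^2\gamma_1+t^3\gamma_2|^2+|\gamma_{-1}+2t+t^2\gamma_1|^2\le32.
\]
Since $m\nmid m'$, \eqref{pars} applied to $k+1$ gives
\begin{equation}\label{pv}
\sum_{j\ne0}\big(|v_j|^2+|\gamma_j|^2\big)\le\tfrac79.
\end{equation}
In particular, $|x_1|=|v_{-1}v_1|\le\frac7{18}$. We shall use the inequality
\begin{equation}\label{lin}
|w|^2\ge2a\re w-a^2,\qquad a\in\mathbb R.
\end{equation}

\emph{Case 1: $m\ne2m'$.} Then $m\nmid2m'$, so Lemma \ref{lem:bessel} applies to $F_{k+1}$ with $d=m'$ and $E=m\mathbb Z\setminus\{0\}$. With $\delta_j=\gamma_j+\frac15v_j$ it gives
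\begin{equation}\label{budget}
\sum_{j\ge1}|v_j|^2+\tfrac{25}{24}\sum_{j\ne0}|\delta_j|^2\le0.531-s.
\end{equation}
Applying \eqref{lin} with $a=t$ to both terms of $H$, we find
\[
H\ge3.6t^2+\re\big(2t\delta_{-1}+6t^3\delta_1+2t^4\delta_2-1.2t^3v_1-0.4t^4v_2\big).
\]
By \eqref{budget} and the Cauchy--Schwarz inequality,
\[
\ell(x)-H\le-3.6s+\sqrt{(0.531-s)S_1},
\]
where
\begin{align*}
S_1&=(2.5t+1.2t^3)^2+(5.1t^2+0.4t^4)^2+\frac{6.6^2t^6}{1-t^2}+\tfrac{24}{25}(4t^2+36t^6+4t^8)\\
&=10.09s+32.01s^2+40.08s^3+4s^4+\frac{43.56s^3}{1-s}.
\end{align*}
Lemma \ref{lem:A1}(a) now gives $\ell(x)\le H+0.455$. Also $h\ge10^{-6\epsilon}H\ge H-0.005$, so \eqref{ell} holds. Finally,
\[
\Theta^2\le\frac{s^2(0.531-s)}{1-\frac79s}\le\frac{0.0222}{0.587}<0.23^2.
\]

\emph{Case 2: $m=2m'$.} Here $|c_{k,3m/2}|^2=t$. Lemma \ref{lem:bessel}, applied to $F_k$ with $d=m$ and $E=\{3m/2\}$, gives $t\le0.531$.

We have $h=H/t$. Applying \eqref{lin} with $a=t$ to the first term of $H$ and with $a=2t^2$ to the second, we find
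\[
h\ge t+8t^2-4t^3+\re\big(4t\gamma_{-1}+4(t^2+t^3)\gamma_1+2t^3\gamma_2\big).
\]
By \eqref{pv} and the Cauchy--Schwarz inequality,
\[
\ell(x)-h\le-(t+8t^2-4t^3)+\sqrt{(\tfrac79-t^2)S_2},
\]
where
\[
S_2=22.25t^2+t^4\Big(26.01+16(1+t)^2+4t^2+\frac{43.56t^2}{1-t^2}\Big)\le22.25t^2+82t^4.
\]
Lemma \ref{lem:A1}(b) gives \eqref{ell}. Since $s\le0.282$, we also have
\[
\Theta^2\le\frac{s^2(\frac79-s)}{1-\frac79s}\le\frac{0.0395}{0.78}<0.23^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

We shall add the inequalities of Lemma \ref{lem:main} over consecutive indices with equal gaps, and then regroup the terms so that each group is nonnegative.

\subsection{The interior of a run}

\begin{lemma}\label{lem:inner}
If $m_{k-1}=m_k=m_{k+1}$, then $\Lambda(x_{k-1}^+)+\Lambda(x_{k+1}^-)\ge0$.
\end{lemma}
\begin{proof}
Put $q=x_{k,1}^-$ and $u=x_{k,1}^+$, and let
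\[
b=\tfrac12(q+u),\qquad w=qu,\qquad p=|w|,\qquad\sigma=\tfrac12(|q|^2+|u|^2).
\]
By \eqref{pars}, $p\le\sigma\le\frac7{18}$. Write $\rho_q=(\frac79-|q|^2)^{1/2}$, and define $\rho_u$ in the same way.

By \eqref{shift}, the sequence $y=x_{k-1}^+$ equals $R_qR_ux_{k+1}^+$. By \eqref{pars} for $k+1$, the sequence $x_{k+1}^+$ has $\ell^2$-norm at most $\rho_u$. Hence
\[
y_1=q,\qquad y_2=qw,\qquad|y_3|\le|q|p^2\rho_u,\qquad\sum_{j\ge3}|y_j|\le\frac{|q|p^2\rho_u}{\sqrt{1-p^2}},
\]
and
\[
Q(y)\ge|q|^2(6+8\re w+5p^2)-2|q|\,|1+2w|\,|y_3|.
\]
The same holds for $x_{k+1}^-$ with $q$ and $u$ interchanged.

The Cauchy--Schwarz inequality gives $|q|\rho_u+|u|\rho_q\le\frac79$ and
\[
p^2\big(|q|^2\rho_u+|u|^2\rho_q\big)\le p^2\sqrt{(4\sigma^2-2p^2)(\tfrac{14}9-2\sigma)}\le2\sigma^3\sqrt{\tfrac79-\sigma}\le\tfrac12\sigma^2.
\]
In the middle step we used that $p^4(4\sigma^2-2p^2)$ increases for $0\le p\le\sigma$. We also have $|1+2w|\le1+2\re w+2p^2$ and $\frac73(1-p^2)^{-1/2}\le2.54$. Let $\mathcal A$ be half of the sum in the statement. These estimates yield
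\begin{align*}
\mathcal A\ge{}&0.595+4\re\big(b(1-w)\big)+6\sigma+8\sigma\re w\\
&-(2.54-5\sigma)p^2-\tfrac12\sigma^2(1+2\re w+2p^2).
\end{align*}
Since $5\sigma<2.54$, we may replace $p$ by $\sigma$ on the right.

Now put $X=\frac12|q+\bar u|$ and $V=\frac14|q-\bar u|^2$. Then
\[
\sigma=X^2+V,\qquad\re w=X^2-V,\qquad|\im w|\le2X\sqrt V,
\]
and $|\re b|\le X$, $|\im b|\le\sqrt V$. By \eqref{pars}, $\sqrt V|\im b|\le\min\{V,\frac V2+0.09\}$. Therefore
\[
4\re\big(b(1-w)\big)\ge-4X+4X^3-4XV-8X\min\{V,\tfrac V2+0.09\}.
\]
The terms on the second line of the bound for $\mathcal A$, with $p=\sigma$, add up to
\[
-\sigma^2(3.04-6\sigma+\sigma^2)-2\sigma^2X^2\ge-0.41\sigma-0.78\sigma X^2.
\]
Here we used that the maximum of $\sigma(3.04-6\sigma+\sigma^2)$ on $[0,\frac7{18}]$ is $0.403\ldots$. Thus $\mathcal A\ge\Phi(X,V)$, where $\Phi$ is the function shown to be positive in Lemma \ref{lem:A2}.
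\end{proof}

\subsection{The ends of a run}

\begin{lemma}\label{lem:end}
Let $x=x_k^\pm$ be terminal and let $h=h_k^\pm$. Then
\begin{itemize}
\item[(a)] $\Lambda(x)+h\ge0$;
\item[(b)] $\Lambda(x)+h+\Lambda(R_qx)\ge0$ whenever $|q|^2\le\frac79$.
\end{itemize}
\end{lemma}
\begin{proof}
For $a\ge0$, the first two terms of $Q$ give
\[
Q(x)\ge\big(2a|x_1|-a^2\big)+\big(4a|2x_1+x_2|-4a^2\big)\ge10a|x_1|-4a|x_2|-5a^2.
\]
With $a=0.15$ we get $\Lambda(x)\ge0.4825-\ell(x)$, and (a) follows from \eqref{ell}. With $a=0.11$, \eqref{ell} gives
\begin{equation}\label{endx}
\Lambda(x)+h\ge0.0745+4\re x_1+3.6|x_1|+0.6\sum_{j\ge2}|x_j|.
\end{equation}

Let $y=R_qx$, $r=|q|$ and $\beta=(4\bar q-5.2)q^2$. Apply \eqref{lin} with $a=-0.3$ to the third term of $Q(y)$, and discard $|y_2|^2$ from the second. Since $\sum_{j\ge3}|y_j|=r^3\Theta$, we obtain
\[
\Lambda(y)\ge0.505+3.4\re q+5r^2+\re(\beta x_1)-6.6r^3\Theta.
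\]
Add this to \eqref{endx}, and use $|x_1|\le\frac7{18}$ and $\Theta\le\min\{0.23,\sum_{j\ge2}|x_j|\}$. The sum in (b) is then at least $0.0745+\Psi(q)$, where
\begin{equation}\label{Psi}
\Psi(q)=0.505+3.4\re q+5r^2-\tfrac7{18}\big(|4+\beta|-3.6\big)_+-0.23\,(6.6r^3-0.6)_+.
\end{equation}
By Lemma \ref{lem:A3}, $\Psi(q)\ge-0.073$.
\end{proof}

\subsection{Summation}

Suppose that $k_1<k_2$ and $m_{k_1}=\cdots=m_{k_2}$. Sum Lemma \ref{lem:main} over $k_1\le k\le k_2$, and apply Lemma \ref{lem:inner} to each $k$ with $k_1<k<k_2$. What remains is
\begin{multline}\label{sum}
\big[\Lambda(x_{k_1}^-)+h_{k_1}^-+\Lambda(x_{k_1+1}^-)\big]+\big[\Lambda(x_{k_2}^+)+h_{k_2}^++\Lambda(x_{k_2-1}^+)\big]\\
\le-0.001\,(k_2-k_1+1).
\end{multline}
This has two consequences.

\medskip\emph{Runs of equal gaps have bounded length.} Suppose that also $m_{k_1-1}=m_{k_1}$ and $m_{k_2+1}=m_{k_2}$. By \eqref{shift} and \eqref{pars}, each of the four sides in \eqref{sum} satisfies $|x_j|\le(\sqrt7/3)^j$. The left-hand side of \eqref{sum} is then bounded below by an absolute constant, and this bounds $k_2-k_1$.

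\medskip\emph{If $k_1\le k_2$ and $m_{k_1}=\cdots=m_{k_2}$, then $x_{k_1}^-$ and $x_{k_2}^+$ are not both terminal.} For $k_1=k_2$ this follows from Lemmas \ref{lem:main} and \ref{lem:end}(a). For $k_1<k_2$, both brackets in \eqref{sum} would be nonnegative, by \eqref{shift}, \eqref{pars} and Lemma \ref{lem:end}(b).

\medskip Divide the large indices into maximal runs of equal gaps, and let $G_1,G_2,\ldots$ be the gaps of these runs. They are positive integers with $G_{i+1}\ne G_i$, so $G_{i-1}<G_i$ for some $i$. The first index of the $i$th run then has a terminal left side. Hence the last index of this run does not have a terminal right side, which forces $G_{i+1}>(1+\epsilon)G_i$.

By induction, the same holds for all later runs, and each of them starts with a terminal left side. Since the runs have bounded length, $\sum_k1/m_k<\infty$. On the other hand, $\sum_k\log(r_{k+1}/r_k)=\infty$ because $f$ is entire. Therefore
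\[
-\log t_k^+=m_k\log(r_{k+1}/r_k)
\]
is unbounded. So one of these runs contains an index $k_2$ with $t_{k_2}^+\le10^{-3}$. If $k_1$ is the first index of that run, then $x_{k_1}^-$ and $x_{k_2}^+$ are both terminal, which is impossible.

Thus \eqref{ass} is false, and $M(r_k)>\frac53\mu(r_k)$ for infinitely many $k$. This proves Theorem \ref{thm:upper}.

\appendix
\section{Elementary inequalities}\label{app}

\begin{lemma}\label{lem:A1}
Let $S_1$ be as in the proof of Lemma \ref{lem:term}.
\begin{itemize}
\item[(a)] For $0\le s\le0.531$ we have $(0.531-s)S_1\le(0.455+3.6s)^2$.
\item[(b)] For $0\le t\le0.531$ we have $(\frac79-t^2)(22.25t^2+82t^4)\le(0.46+t+8t^2-4t^3)^2$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Since $(0.531-s)/(1-s)\le0.531-0.469s$, expanding gives
\[
(0.531-s)S_1\le5.36s+6.91s^2+12.41s^3-58s^4\le5.36s+7.58s^2.
\]
The difference between $(0.455+3.6s)^2$ and the last expression is at least $0.207-2.084s+5.38s^2$, which has negative discriminant.

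(b) The difference between the two sides is at least
\[
0.2116+0.92t-8.95t^2+12.32t^3+t^4(14.47-64t+98t^2),
\]
and the last bracket exceeds $4$. We use $t^3\ge0.72t^2-0.1296t$ and $t^4\ge0.26t^2-0.0169$. This leaves the lower bound $0.144-0.677t+0.96t^2$, which has negative discriminant.
\end{proof}

\begin{lemma}\label{lem:A2}
If $X,V\ge0$ and $X^2+V\le\frac7{18}$, then
\begin{align*}
\Phi(X,V):={}&0.595-4X+4X^3-4XV-8X\min\{V,\tfrac V2+0.09\}\\
&+(5.59-0.78X^2)(X^2+V)+8(X^4-V^2)>0.
\end{align*}
\end{lemma}
\begin{proof}
For fixed $X$, the function is concave in $V$ on each side of $V=0.18$. It therefore suffices to consider $V=0$, $V=0.18$ and $V=\frac7{18}-X^2$. In these three cases $\Phi$ is bounded below by the following polynomials $\varphi(X)$.
\[
\begin{array}{l|c|c|c}
\varphi(X)&X_0&\varphi(X_0)&|\varphi'(X_0)|\\ \hline
0.595-4X+5.59X^2+4X^3+7.22X^4&0.25&>0.035&<0.01\\
1.342-6.16X+5.449X^2+4X^3+7.22X^4&0.34&>0.13&<0.07\\
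1.559-7.832X+5.918X^2+12X^3&0.33&>0.05&<0.01
\end{array}
\]
Each $\varphi$ is convex for $X\ge0$, and $|X-X_0|\le0.4$. The tangent line at $X_0$ shows that $\varphi(X)>0$.
\end{proof}

\begin{lemma}\label{lem:A3}
The function \eqref{Psi} satisfies $\Psi(q)\ge-0.073$ for $|q|^2\le\frac79$.
\end{lemma}
\begin{proof}
Write $r=|q|$, $s=r^2$ and $\xi=\re q$.

Suppose first that $|4+\beta|\le3.6$. Then
\[
\Psi(q)\ge0.505-3.4r+5r^2-0.23(6.6r^3-0.6)_+.
\]
The quadratic part has minimum $-0.073$. Where the last term is present we have $0.449<r<0.882$, and the derivative $-3.4+10r-4.554r^2$ is positive there. This settles the first case.

Suppose next that $|4+\beta|>3.6$. We use
\begin{gather*}
\tfrac7{18}\big(|4+\beta|-3.6\big)\le0.046|4+\beta|^2-0.578,\\
|4+\beta|^2=16+41.6s+27.04s^2+16s^3+(32s-41.6s^2)\xi-83.2\xi^2.
\end{gather*}
They give
\begin{align*}
\Psi(q)\ge{}&0.347+(3.4-1.472s+1.9136s^2)\xi+3.8272\xi^2\\
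&+3.0864s-1.244s^2-0.736s^3-0.23(6.6s^{3/2}-0.6)_+.
\end{align*}
The coefficient of $\xi$ lies in $[0,3.413]$, so the two terms containing $\xi$ add up to at least $-0.761$. After this replacement the bound is concave in $s$. Its values at $s=0.2$ and $s=\frac79$ exceed $0.14$ and $-0.02$, respectively. This covers $s\ge0.2$.

For $s\le0.2$ the last term vanishes, and the bound is positive if $\xi\ge0$. If $\xi=-a<0$, the bound increases with $s$ on $[a^2,0.2]$. At $s=a^2$ it equals
\[
0.347-3.4a+6.9136a^2+a^3\big(1.472-1.244a-1.9136a^2-0.736a^3\big).
\]
The last bracket is positive for $a^2\le0.2$, and the quadratic part exceeds $-0.072$.
\end{proof}

\end{document}
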